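\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mdef}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\ensuremath{\textsc{Opt}}}
\newcommand{\vp}{\mathbf{v}}

\begin{document}
\title{Draft Auctions: A Short Proof and a Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devanur, Morgenstern and Syrgkanis proved that a draft auction of $m$ items to subadditive bidders has price of anarchy $O(\log^2 m)$, for Bayes-Nash and for correlated equilibria. A later refinement gives $O(\log m)$. Both arguments analyze a special class of valuations and then approximate subadditive valuations by that class. We give a direct proof that needs no such reduction: a bidder deviates to a random price, subadditivity is applied once, and the resulting bound telescopes. The same calculation gives the stronger bound $(1+o(1))\ln m/\ln\ln m$. An example with three additive bidders shows that this is tight, including the leading constant.
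\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose a seller has $m$ indivisible items and faces $n$ bidders. Bidder $i$ has a monotone {\em valuation} $v_i:2^{[m]}\to\mathbb{R}_+$, and her utility is her value for what she receives minus what she pays. The valuation is {\bf subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. The {\em social welfare} of an allocation $(S_1,\dots,S_n)$ is $\sum_i v_i(S_i)$.

The {\bf draft auction} of \citet{DMS13} repeats the following round until everything is sold.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item Every bidder privately names a nonnegative bid and a nonempty set of unsold items.
\item A highest bidder receives the set she named, and is charged her bid once per item.
\item Her identity, bid and set are made public. The losing submissions stay secret.
\end{enumerate}

\paragraph{Inefficiency at equilibrium.}
The {\bf price of anarchy} is the worst ratio of the expected optimal welfare to the expected welfare of an equilibrium. Selling the items one at a time in a fixed order can make it linear in $m$ \citep{FLS13}. The main theorem of \citet[Theorem 1.1]{DMS13} is that for draft auctions with subadditive bidders it is only $O(\log^2 m)$.

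\subsection*{Our Contributions}
We give a short, self-contained proof of that theorem, in the following stronger form.

\begin{thm}\label{thm:main}
For subadditive bidders and every $L>e$, the price of anarchy of the draft auction is at most
\[ \frac{L+\ln(Lm)}{\ln L-1}. \]
This holds for mixed Bayes-Nash equilibria with independent valuations, and for correlated equilibria under complete information.
\end{thm}

Taking $L=e^2$ gives at most $\ln m+10$ for every $m$, which already implies the original theorem. Taking $L=\ln m/\ln\ln m$ gives $(1+o(1))\ln m/\ln\ln m$. The latter cannot be improved.

\begin{thm}\label{thm:lower}
With three additive bidders, complete information and ties broken by index, the draft auction has price of anarchy at least $(1-o(1))\ln m/\ln\ln m$ for pure Nash equilibria.
\end{thm}

\citet{DMS13} asked whether the price of anarchy is constant. For the equilibrium notions of their main theorem the answer is therefore no. Theorem~\ref{thm:lower} is proved in the appendix and plays no part in the upper bound.

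The proof of Theorem~\ref{thm:main} rests on one inequality. Let $f(q)$ be the largest utility a bidder can get from a subset of her optimal bundle when each item costs $q$. By raising her bids to $q$ she can buy that subset, except for the part $A$ that was selling for more than $q$. Subadditivity says that missing $A$ costs her at most $v_i(A)$, and the definition of $f$ says that $v_i(A)\le f(Lq)+Lq|A|$. So the purchase earns her at least
\[ f(q)-f(Lq)-Lq|A|. \]
When $\ln q$ is uniformly distributed, the first two terms telescope and the third is covered by the revenue.

\paragraph{Illustrative example.}
Take an additive bidder who values item $j$ at $1/j$, and suppose that the items are sold in order, item $j$ at price $1/(Lj)$. If she can step in only once, say in round $t$, then the items worth buying are $t,\dots,Lt$. She gains about $\ln L$, although her total value is about $\ln m$. The revenue is about $(\ln m)/L$. For $L$ near $\ln m$ these two amounts add up to about $\ln\ln m$. The appendix turns this picture into an equilibrium.

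\paragraph{Related work.}
The proof of \citet{DMS13} starts with {\em constraint-homogeneous} valuations, those of the form $T\mapsto \hat v\,|T\cap S|$. For these they analyze a deviation that collects half of $S$, by counting the units already won and examining the median price in $S$. An extension lemma then carries the guarantee through two pointwise approximations: to additive valuations by bucketing, and on to subadditive valuations by a lemma found in \citet{BR11}. \citet{DMSW15}, who introduced the related single-bid auction, replaced the two approximations by one that loses only the harmonic number $H_m$. It is proved by repeatedly discarding sets on which the approximation fails. This yields $O(\log m)$ for draft auctions, so a logarithmic bound is not new, and it is the simplest earlier proof that we know. \citet{FFMR16} follow the same plan for single-bid auctions with complements.

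Our proof dispenses with the special class, the counting and median argument, the approximation lemmas and the extension lemma. It keeps two ideas. From \citet{DMS13} we take the device of raising one's bids unnoticed and making a single purchase when a raised bid first wins. The passage from deviations to welfare is the smoothness argument of \citet{R09} and \citet{ST13}, with the bluffing step of \citet{ST12}; we write it out in full.

The analytic tools also have precedents. Demand at a uniform price was used for subadditive bidders by \citet{D07}, and \citet{BBM08} analyze a random uniform price through the buyer's demand curve. \citet[Lemma 3.6]{CFHLZ26} sum differences of $f$ over a geometric grid to build additive lower bounds. Log-uniform scaling of prices appears in \citet{CTT19}. \citet{DKL20} telescope differences of a different function in their prophet inequality for subadditive buyers. What we add is to compare the prices $q$ and $Lq$ inside the bidder's deviation. This removes the need for an additive approximation, and lets a large $L$ save a factor of $\ln\ln m$.

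Lower bounds of order $\log m/\log\log m$ are known for single-bid auctions \citep{DMSW15} and for all mechanisms that offer each bidder one price \citep{BMW16}. Our example likewise spreads value over many scales. It must also deter a bidder from buying at several prices, which a draft auction allows. We are not aware of an earlier $o(\log m)$ upper bound for draft auctions.

\section{Preliminaries and Notation}\label{sec:prelims}

A {\em bid plan} $b_i$ specifies bidder $i$'s bid and requested set after every public history. Under a profile $b$ of plans, $p_j(b)$ is the price of item $j$, $P_i(b)$ is the total payment of bidder $i$, and $u_i(b;v_i)$ is her utility. Thus $\sum_j p_j(b)=\sum_i P_i(b)$. Ties may be broken by any rule that depends only on the public history and the tied submissions; if the rule is random, condition on its coins. In particular, as in \citet{DMS13}, changing a bid that stays below the winning bid has no effect on the round. We take $v_i(\emptyset)=0$, although footnote~\ref{fn:norm} shows that this is not needed.

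In the {\bf Bayesian setting} the $v_i$ are private, and are drawn independently from known distributions $\mathcal D_i$. Under {\bf complete information} the profile $\vp=(v_1,\dots,v_n)$ is fixed.

\begin{mdef}
A {\bf Bayes-Nash equilibrium} gives each bidder $i$, for each valuation $v_i$, a distribution $s_i(v_i)$ over plans that maximizes her expected utility when every other bidder $k$ plays $s_k(v_k)$ with $v_k\sim\mathcal D_k$. A {\bf correlated equilibrium} for a fixed $\vp$ is a distribution over profiles $b$ under which no bidder $i$ gains in expectation by replacing $b_i$ with a function of $b_i$.
\end{mdef}

By averaging, randomized deviations do not help in either case. We fix an optimal allocation $(S_i^*(\vp))_{i}$ for each $\vp$, and write $\opt=\E\sum_i v_i(S_i^*(\vp))$, which is assumed finite.

\section{Price of Anarchy Upper Bound}\label{sec:upper}

Fix $L>e$ and put $Z=\ln(Lm)$. Theorem~\ref{thm:main} will follow by summing the next inequality over the bidders.

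\begin{lem}[Random Price Lemma]\label{lem:main}
For every subadditive $v_i$ and every $S\subseteq[m]$ there is a randomized map $b_i\mapsto b_i'$ such that, for all profiles $b$,
\[ \E\,u_i(b_i',b_{-i};v_i)\ \ge\ \frac{\ln L-1}{Z}\,v_i(S)-\frac{L}{Z}\sum_{j\in S}p_j(b)-P_i(b). \]
\end{lem}

\subsection{Deviating to a fixed price}

Once the other bidders see a deviation, we have no control over their bids. So the deviating bidder buys what she can in the first round in which she is noticed.

\begin{mdef}[Deviation with price $q>0$ and target $T$]\label{def:dev}
Follow $b_i$, with one exception: whenever $b_i$ bids less than $q$ and part of $T$ is unsold, bid $q$ for the unsold part of $T$. Once such a raised bid wins, bid $0$ in all later rounds.
\end{mdef}

\begin{lem}\label{lem:dev}
Suppose that no winning bid under $b$ equals $q$, and let $A=\{j\in T: p_j(b)>q\}$. The plan $b_i'$ of Definition~\ref{def:dev} satisfies
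\[ u_i(b_i',b_{-i};v_i)\ \ge\ v_i(T\setminus A)-q|T|-P_i(b). \]
\end{lem}

\begin{proof}
Let $t$ be the first round under $b$ in which part of $T$ is unsold and the winning bid is below $q$. In any earlier round, a bid is raised to $q$ only if the winning bid exceeds $q$, so the outcome of the round is unchanged. Hence the two runs have the same public history before round $t$. In those rounds bidder $i$ pays at most $P_i(b)$, and every item of $T$ that is sold lies in $A$.

In round $t$ all the original bids, including hers, are below $q$, so her raised bid wins. She receives a superset of $T\setminus A$, pays at most $q|T|$ for it, and pays nothing afterwards. If there is no such round $t$, then the runs agree throughout, $A=T$, and her utility is at least $-P_i(b)$.
\end{proof}

\subsection{Averaging over the price}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $V=v_i(S)$. If $V=0$, take $b_i'=b_i$. Otherwise define
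\[ f(q)=\max_{T\subseteq S}\ \bigl(v_i(T)-q|T|\bigr). \]
Taking $T=S$ shows that $f(q)\ge V-mq$, and monotonicity shows that $f(q)=0$ for $q\ge V$.\footnote{\label{fn:norm}Lemma~\ref{lem:main} remains true if $v_i(\emptyset)>0$. For $S\ne\emptyset$, apply it with $v_i(\emptyset)$ reset to $0$, which preserves monotonicity and subadditivity and can only lower utilities. For $S=\emptyset$, take $b_i'=b_i$ and use $\ln L-1\le Z$.}

Put $a=V/(Lm)$ and draw $q$ from $[a,V]$ with density $1/(Zq)$. Let $T$ attain $f(q)$, and let $b_i'$ be the deviation with price $q$ and target $T$. With probability one $q$ differs from every winning bid under $b$, so Lemma~\ref{lem:dev} applies. Subadditivity gives $v_i(T\setminus A)\ge v_i(T)-v_i(A)$, and $A\subseteq S$ gives $v_i(A)\le f(Lq)+Lq|A|$. Therefore
\begin{equation}\label{eq:key}
u_i(b_i',b_{-i};v_i)+P_i(b)\ \ge\ f(q)-f(Lq)-Lq|A|.
\end{equation}
Now take expectations. The measure $dq/q$ is invariant under scaling and $f$ vanishes beyond $V$, so
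\[
Z\cdot\E\bigl[f(q)-f(Lq)\bigr]
=\int_a^{V}\! f(q)\frac{dq}{q}-\int_{La}^{LV}\! f(q)\frac{dq}{q}
=\int_a^{La}\! f(q)\frac{dq}{q}
\ \ge\ V\ln L-mLa=(\ln L-1)V.
\]
An item $j\in S$ lies in $A$ only when $q<p_j(b)$, so
\[
Z\cdot\E\bigl[\,q|A|\,\bigr]\ \le\ \sum_{j\in S}\int_0^{p_j(b)} q\,\frac{dq}{q}=\sum_{j\in S}p_j(b).
\]
Substituting these two bounds into \eqref{eq:key} proves the lemma.
\end{proof}

\subsection{From deviations to welfare}

What remains is the standard argument of \citet{ST13}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an equilibrium. Let $U_i$ be the expected utility of bidder $i$, $R$ the expected revenue, and $W=R+\sum_i U_i$ the expected welfare. A bidder can always bid $0$, so $U_i\ge0$ and $R\le W$.

Let $b$ be distributed as the profile of plans played at equilibrium, and let $\vp$ be a valuation profile drawn from the prior {\em independently} of $b$. We claim that for every $i$,
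\begin{equation}\label{eq:eq}
U_i\ \ge\ \E\Bigl[\frac{\ln L-1}{Z}\,v_i(S_i^*(\vp))-\frac{L}{Z}\sum_{j\in S_i^*(\vp)}p_j(b)-P_i(b)\Bigr].
\end{equation}
In a correlated equilibrium $\vp$ is fixed, and bidder $i$ could apply Lemma~\ref{lem:main}, with $S=S_i^*(\vp)$, to her recommended plan $b_i$. In a Bayes-Nash equilibrium, a bidder with valuation $v_i$ could sample fictitious valuations $\vp_{-i}$ for the others, a fictitious valuation $w_i\sim\mathcal D_i$ for herself, and a plan $b_i\sim s_i(w_i)$, and then do the same. Since valuations are independent, $b_i$ and her opponents' actual plans form a profile that has the equilibrium distribution and is independent of $(v_i,\vp_{-i})$. Neither deviation is profitable, which proves \eqref{eq:eq}.

The sets $S_i^*(\vp)$ partition the items, so summing \eqref{eq:eq} over $i$ gives
\[ W-R\ \ge\ \frac{\ln L-1}{Z}\,\opt-\frac{L}{Z}\,R-R. \]
Hence $(\ln L-1)\,\opt\le ZW+LR\le (Z+L)\,W$.
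\end{proof}

\section{Related Issues and Conclusion}

\paragraph{Why a random price?}
A fixed price $q$ gives only $q|A|\le\sum_{j\in S}p_j(b)$. The random price improves this by the factor $Z$, because an item contributes significantly only when $q$ is close to its own price. That is what allows $L$ to be almost as large as $\ln m$. Drawing $q$ from a continuous distribution also means that a raised bid almost surely never ties with a winning bid.

\paragraph{Open problems.}
The equilibrium behind Theorem~\ref{thm:lower} is sustained by a threat to overbid, and it is not subgame perfect. Our results leave open whether subgame perfect equilibria, or equilibria in undominated strategies, have constant price of anarchy. Lemma~\ref{lem:dev} also needs a winner to be able to buy many items at once, so it does not cover right to choose auctions, which sell one item per round.

\appendix
\section{Inefficiency: Proof of Theorem~\ref{thm:lower}}

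Let $m\ge3$, $K=\lceil\ln m\rceil$ and $M=\lfloor m/K\rfloor$, so that $K\le m/M\le 2K$. All three bidders are additive. Bidder~1 values item $j$ at $1/j$. Bidders 2 and 3 value it at $c_j$, where $c_j=1/(Kj)$ for $j<M$ and $c_j=0$ for $j\ge M$. Ties go to the lowest index.

\paragraph{The plans.}
Call round $t$ {\em regular} if $t\le M$ and, in every round $r<t$, bidder 2 bought exactly item $r$ at price $c_r$. In a regular round $t$, bidders 2 and 3 both bid $c_t$ for item $t$. In any other round they bid $1$ for all unsold items. Bidder 1 always bids $0$ for all unsold items.

Thus bidder 2 buys items $1,\dots,M-1$ at her value for them, and bidder 1 takes the rest for free in round $M$. Bidders 2 and 3 have utility $0$. Bidder 1 has utility $U=\sum_{j=M}^m 1/j$, where
\[ \ln K\ \le\ \ln(m/M)\ \le\ U\ \le\ 1+\ln(m/M)\ \le\ 1+\ln(2K). \]

\paragraph{No deviation is profitable.}
If bidder 2 or 3 deviates, the other one still bids, in every round, at least their common value for each unsold item. So the deviator cannot get positive utility.

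If bidder 1 deviates, the rounds are regular up to and including the first round $t$ that she wins. We have $t\le M$, since any bid of hers wins a regular round $M$. She pays at least $c_t$ per item in round $t$. In later rounds she pays at least $1$ per item, and so gains nothing. Her utility is therefore at most $\sum_{j=t}^m\max\{0,\,1/j-c_t\}$. For $t=M$ this equals $U$. For $t<M$ it is at most
\[
\sum_{j=t}^{Kt}\Bigl(\frac1j-\frac1{Kt}\Bigr)
=\Bigl(1-\frac1K\Bigr)\Bigl(\frac1t-1\Bigr)+\sum_{j=t+1}^{Kt}\frac1j
\ \le\ \ln K\ \le\ U.
\]
Hence the plans form a pure Nash equilibrium.

\paragraph{The welfare.}
The welfare of this equilibrium is
\[ \sum_{j<M}c_j+U\ \le\ \frac{1+\ln m}{K}+1+\ln(2K)\ \le\ \ln K+4. \]
Giving every item to bidder 1 yields at least $\ln m$. The ratio is at least $\ln m/(\ln\lceil\ln m\rceil+4)$, which is $(1-o(1))\ln m/\ln\ln m$. \qed

\end{document}
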